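# Quantum Messages in Zero-Rate Multiterminal Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-rate multiterminal hypothesis testing is studied for bipartite quantum states, with quantum messages and a positive definite alternative. For classical sources, the optimal type II exponent is the projected relative entropy. We determine exactly when this formula survives. It bounds the exponent of every interactive scheme with $o(n)$ qubits, and it is attained if and only if the Connes cocycle between the alternative and its projection is a product operator. In that case $O(\log n)$ qubits suffice. For generic states the condition fails. We also show that quantum messages are strictly better than classical ones. For an explicit pair of separable two-qubit states, $O(\log n)$ qubits achieve the centralized exponent, while unlimited classical communication does not. The advantage is of first order near product alternatives, and it vanishes when one terminal observes a classical source.

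## I. Introduction

A tester who holds $n$ copies of either a null state $\rho$ or an alternative state $\sigma$ can make the type II error probability decay with exponent $D(\rho\|\sigma)$. No larger exponent is possible at a fixed type I error probability [10], [18].

In the multiterminal problem [1], each observation is split between two terminals whose communication is limited. For distributions $P_{XY}$ and $Q_{XY}>0$ and messages of $o(n)$ bits, Han [8] and Shalaby–Papamarcou [21] proved that the optimal exponent is
$$
\min\{D(\tilde P_{XY}\|Q_{XY}):\tilde P_X=P_X,\ \tilde P_Y=P_Y\}, \tag{1}
$$
and that one bit from each terminal achieves it. Amari–Han [2] interpreted (1) as a projection. Watanabe [24], who calls it the projected relative entropy, built an optimal test on the fact that the minimizer $P^*_{XY}$ satisfies
$$
\log\frac{P^*_{XY}(x,y)}{Q_{XY}(x,y)}=a_1(x)+a_2(y). \tag{2}
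$$

The quantum problem was formulated by Sreekumar–Hirche–Cheng–Berta [22]; see [6] for positive rates. The quantum version of (1) is
$$
E(\rho\|\sigma):=\min\{D(\tilde\rho\|\sigma):\tilde\rho_A=\rho_A,\ \tilde\rho_B=\rho_B\}. \tag{3}
$$
It was shown in [22] that the exponent equals (3) when $\sigma$ is a product state. For other alternatives, that paper gives multi-letter expressions, and a classical-quantum example in which classical messages do not achieve (3). It also gives an example, with a singular alternative, in which one qudit from each terminal is infinitely better than classical messages.

Two questions thus remain under the positivity assumption $\sigma>0$ of the classical theory. For which pairs of states is (3) the exponent when the messages are quantum? Can quantum messages do better than classical ones? This paper answers both.

For the first question, let $\tau$ be the minimizer in (3). We show that every interactive scheme with $o(n)$ qubits has exponent at most
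$$
E(\rho\|\sigma)-\int_{-\infty}^{\infty}\frac{\pi}{\sinh^2\pi t}\,\log\frac1{\gamma(\sigma^{it}\tau^{1-it})}\,dt, \tag{4}
$$
where $\gamma\le1$ measures how well local operations can imitate the cocycle $\sigma^{it}\tau^{-it}$. From this bound and a matching scheme, we prove that (3) is attained if and only if
$$
\sigma^{it}\tau^{-it}\ \text{ is a product operator for every } t\in\mathbb R. \tag{L}
$$
For classical sources, (L) is a restatement of (2) and always holds. For quantum sources it is a real restriction. For almost every $\sigma$, it fails for every $\rho$ with positive definite marginals, except in the trivial case $E(\rho\|\sigma)=0$.

The answer to the second question is yes. We give two-qubit states for which $O(\log n)$ qubits achieve $D(\rho\|\sigma)$, while local operations with unlimited classical communication (LOCC) lose more than $0.1$ nat per copy. Such gaps also occur arbitrarily close to a product alternative, provided that neither null marginal commutes with the corresponding factor. In contrast, if one terminal observes a classical source, then $o(n)$ qubits are no better than one bit from each terminal.

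The scheme and the converse both use Hirschman's interpolation inequality [11], following its use for trace inequalities and recovery maps in [12], [23]. Condition (L) is modelled on Petz's characterization of sufficient subalgebras by cocycles [19]. Our scheme combines Schur–Weyl compression, as in [25], with group-invariant testing [9]. The bound on LOCC uses the partial transpose, as in [7], [17].

Section II formulates the problem and Section III collects preliminaries. Section IV presents the testing scheme, and Section V applies it to the two-qubit example. Section VI proves (4) and the criterion (L). Section VII compares quantum and classical messages, and Section VIII discusses what remains open.

## II. Problem Formulation

### A. Notation

The systems $A$ and $B$ have finite dimensions $d_A,d_B\ge2$. Logarithms are natural, and $S$ is the von Neumann entropy. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. Powers and logarithms of a positive semidefinite operator are taken on its support and are zero on its kernel.

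An operator is a *product* if it has the form $X\otimes Y$, and *additive* if it has the form $X\otimes I+I\otimes Y$. The partial transpose on $B$ is denoted by $\Gamma$. We put $\rho_0:=\rho_A\otimes\rho_B$, and $P=P_A\otimes P_B$ is the projector onto its support.

### B. Multiterminal Quantum Hypothesis Testing

The null state $\rho$ on $AB$ is arbitrary. Throughout the paper, the alternative $\sigma$ is positive definite.

Alice holds $A^n$ and Bob holds $B^n$. We leave the link between Bob and the tester unrestricted, so these two can be merged. Alice and Bob may share randomness, but no entanglement. They exchange $k_n$ qubits in total, over any number of rounds on a fixed schedule, and then Bob decides. A scheme is described by its acceptance operator $0\le T_n\le I$, and its error probabilities are
$$
\alpha[T_n]=1-\operatorname{Tr}T_n\rho^{\otimes n},\qquad \beta[T_n]=\operatorname{Tr}T_n\sigma^{\otimes n}.
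$$
A sequence of schemes is *zero-rate* if $k_n=o(n)$. For $0<\varepsilon<1$, let
$$
\theta_{\mathsf Q}(\varepsilon):=\sup\Big\{\limsup_{n\to\infty}-\tfrac1n\log\beta[T_n]:\{T_n\}\text{ is zero-rate},\ \limsup_{n\to\infty}\alpha[T_n]\le\varepsilon\Big\}.
$$
Define $\theta_{\mathsf C}(\varepsilon)$ in the same way, with classical messages between Alice and Bob. These two classes contain the corresponding one-way schemes of [22].

We call an operator on $A^nB^n$ *symmetric* if it commutes with independent permutations of the copies of $A$ and of the copies of $B$. Symmetric tests are the quantum counterpart of the type-based schemes of [2].

By Schur–Weyl duality, $A^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$, where permutations act irreducibly on $S_\lambda$ and $\sum_\lambda\dim V_\lambda\le(n+1)^{d_A^2-1}$. A symmetric test acts trivially on the factors $S_\lambda$. To implement it, each terminal measures $\lambda$, discards $S_\lambda$, and sends the register $\bigoplus_\lambda V_\lambda$ to the tester. This takes a single message of $O(\log n)$ qubits from each terminal. Let
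$$
\theta_{\mathsf S}:=\sup\Big\{\liminf_{n\to\infty}-\tfrac1n\log\beta[T_n]:T_n\text{ is symmetric},\ \alpha[T_n]\to0\Big\}.
$$
Both $\theta_{\mathsf S}$ and $\theta_{\mathsf C}(\varepsilon)$ are at most $\theta_{\mathsf Q}(\varepsilon)$.

## III. Preliminaries

### A. The Projection

The following standard fact is the operator form of (2).

**Lemma 1.** The minimizer $\tau$ in (3) is unique and has support projector $P$. Moreover,
$$
H:=\log\tau-P(\log\sigma)P=H_A\otimes P_B+P_A\otimes H_B
$$
for some Hermitian $H_A,H_B$, and $E(\rho\|\sigma)=\operatorname{Tr}\rho_0H$.

*Proof.* Every feasible state is supported on $P$, and the objective is strictly convex. If $\tau$ had smaller support, mixing in a little of $\rho_0$ would lower the objective, because the entropy has infinite slope at the boundary. Stationarity makes $H$ orthogonal to all Hermitian operators supported on $P$ with vanishing marginals. This gives the stated form. Hence $E(\rho\|\sigma)=\operatorname{Tr}\tau H=\operatorname{Tr}\rho_0H$. ∎

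### B. Two Inequalities for Analytic Functions

For $0<s<1$, put
$$
k^0_s(t)=\frac{\sin\pi s}{2(\cosh\pi t-\cos\pi s)},\qquad k^1_s(t)=\frac{\sin\pi s}{2(\cosh\pi t+\cos\pi s)}.
$$
Their integrals over $\mathbb R$ are $1-s$ and $s$. If $F$ is bounded and analytic on the strip $0\le\operatorname{Re}z\le1$, with values in a Hilbert space, then [11], [23]
$$
\log\|F(s)\|\le\int k^0_s(t)\log\|F(it)\|\,dt+\int k^1_s(t)\log\|F(1+it)\|\,dt. \tag{5}
$$
As $s\to0$, the kernel $k^0_s$ concentrates at $0$, and $k_s^1/s$ converges in $L^1$ to the logistic density
$$
\mu(t)=\frac{\pi}{2(\cosh\pi t+1)},\qquad \int\mu(t)e^{-it\xi/2}\,dt=\kappa(\xi):=\frac{\xi/2}{\sinh(\xi/2)}. \tag{6}
$$

We also use the two-constants theorem [20, Sec. 4.3]. For each nondegenerate compact interval $J\subset(0,1)$ there is $c_J\in(0,1)$ such that every analytic $f$ with $|f|\le1$ on the unit disc satisfies
$$
|f(0)|\le\big(\max_J|f|\big)^{c_J}. \tag{7}
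$$

### C. Tests with Little Communication

We say that a test $T$ has *size* $r$ if
$$
T=K^\dagger K,\qquad K=\sum_{j=1}^rX_j\otimes Y_j,\qquad \|X_j\|,\|Y_j\|\le1, \tag{8}
$$
where the operators may have arbitrary output spaces.

A scheme with $k$ qubits and no shared randomness has size $2^k$ [13], [26]. To see this, dilate all local operations to isometries, and write the transmission of each qubit as $\sum_{b=0,1}|b\rangle_{\rm receiver}\langle b|_{\rm sender}$. Then absorb Bob's final projector into the $Y_j$.

**Lemma 2.** If $T$ has size $r$, then every bipartite state $\omega$ satisfies
$$
\operatorname{Tr}T\omega\le r^3\big(\operatorname{Tr}T(\omega_A\otimes\omega_B)\big)^{1/2}.
$$

*Proof.* By a unitary change of the index $j$, we may assume that the matrix $(\operatorname{Tr}\omega_AX_j^\dagger X_l)$ is diagonal, with entries $g_j$. After this change $\|X_j\|,\|Y_j\|\le\sqrt r$. With $h_j=\operatorname{Tr}\omega_BY_j^\dagger Y_j$, we have $a:=\operatorname{Tr}T(\omega_A\otimes\omega_B)=\sum_jg_jh_j$. Therefore
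$$
\|(X_j\otimes Y_j)\omega^{1/2}\|_2^2\le r\min(g_j,h_j)\le r\sqrt a.
$$
The triangle inequality completes the proof. ∎

Call a sequence of tests *admissible* if it has size $e^{o(n)}$ and $\operatorname{Tr}T_n\rho_0^{\otimes n}\ge e^{-o(n)}$.

**Lemma 3.** Let $\{T_n\}$ be zero-rate with $\limsup\alpha[T_n]\le\varepsilon$. A suitable choice of the shared randomness gives an admissible sequence $\{T'_n\}$ with $\beta[T_n']=O(\beta[T_n])$.

*Proof.* Put $c=(1-\varepsilon)/4$. For large $n$, the conditional probability of accepting $\rho^{\otimes n}$ is at least $c$ on a set of values of the randomness of probability at least $c$. Some value in this set has type II error at most $\beta[T_n]/c$. Now apply Lemma 2. ∎

**Lemma 4.** Every admissible sequence satisfies $\operatorname{Tr}T_n\tau^{\otimes n}\ge e^{-o(n)}$.

*Proof.* We first use the tensorization argument for maximal correlation [3]. Consider the Hilbert seminorms $\|X\|_A^2=\operatorname{Tr}\rho_AXX^\dagger$ and $\|Y\|_B^2=\operatorname{Tr}\rho_BY^\dagger Y$. Write $X=xI+X'$ and $Y=yI+Y'$, where $x=\operatorname{Tr}\rho_AX$ and $y=\operatorname{Tr}\rho_BY$. For $\tau_w:=(1-w)\rho_0+w\tau$ with complex $|w|\le1$, the Cauchy–Schwarz inequality gives
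$$
|\operatorname{Tr}\tau_w(X\otimes Y)|=|xy+w\operatorname{Tr}\tau(X'\otimes Y')|\le|xy|+\|X'\|_A\|Y'\|_B\le\|X\|_A\|Y\|_B.
$$
The norm of a bilinear form on Hilbert spaces is multiplicative under tensor products. Hence $|\operatorname{Tr}\tau_w^{\otimes n}(X\otimes Y)|\le1$ for all contractions $X$ on $A^n$ and $Y$ on $B^n$. By (8), the polynomial $f(w)=r^{-2}\operatorname{Tr}T_n\tau_w^{\otimes n}$ is bounded by $1$ on the unit disc.

Fix $0<\delta<1/2$. Since $f(0)\ge e^{-o(n)}$, (7) gives $w_n\in[1-2\delta,1-\delta]$ with $f(w_n)\ge e^{-o(n)}$. By Lemma 1, $\rho_0\le C\tau$ for some constant $C$, so $\tau_{w_n}\le(1+2C\delta)\tau$. Thus $\operatorname{Tr}T_n\tau^{\otimes n}\ge(1+2C\delta)^{-n}e^{-o(n)}$, and $\delta$ is arbitrary. ∎

## IV. Symmetric Testing Scheme

Let $\bar\sigma_n>0$ be the average of $\sigma^{\otimes n}$ over independent permutations at the two terminals. Then $\operatorname{Tr}X\bar\sigma_n=\operatorname{Tr}X\sigma^{\otimes n}$ for every symmetric $X$.

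Given $R$ and $\delta>0$, define two spectral projectors:

- $\Pi$ is the projector of $\bar\sigma_n$ onto eigenvalues at most $e^{-nR}$.
- $\Pi_0$ is the projector of $\rho_0^{\otimes n}$ onto eigenvalues at least $e^{-n(S(\rho_0)+\delta)}$.

Both are symmetric. Combining them as in [5], we use the test
$$
T_n=\Pi\,\Pi_0\,\Pi. \tag{9}
$$
The spectrum of $\bar\sigma_n$ is not known, but an analytic family of product operators controls it well enough.

**Theorem 1.** Let $W(z)$ be an entire function whose values are product operators on $AB$. Suppose that $W(0)=\rho_0^{1/2}$ and that $\|W(it)\|_2=1$ for all real $t$. Suppose also that $\|W(z)\|_2$ is bounded above and away from zero on every vertical strip of finite width. Then $\theta_{\mathsf S}\ge R_W-S(\rho_0)$, where
$$
R_W:=2\operatorname{Re}\operatorname{Tr}\rho_0^{1/2}W'(0)-\int\mu(t)\log\|\sigma^{1/2}W(1+it)\|_2^2\,dt.
$$

*Proof.* Apply (5) to $F(z)=\bar\sigma_n^{z/2}\,W(z-s)^{\otimes n}$ with the Hilbert–Schmidt norm. Since $WW^\dagger$ is a product operator, its $n$th tensor power is symmetric. Hence
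$$
\|F(1+it)\|_2=\|\sigma^{1/2}W(1-s+it)\|_2^n.
$$
Put $h(x,t)=\log\|W(x+it)\|_2^2$. We obtain
$$
\frac1n\log\operatorname{Tr}\bar\sigma_n^s\rho_0^{\otimes n}\le\phi(s):=\int k_s^0(t)h(-s,t)\,dt+\int k^1_s(t)\log\|\sigma^{1/2}W(1-s+it)\|_2^2\,dt .
$$

By Cauchy's estimates, $h$ has bounded first and second derivatives for $|x|\le1$. Also $h(0,t)=0$. So $h(-s,t)=-s\,\partial_xh(0,t)+O(s^2)$ uniformly in $t$, and $\partial_xh(0,0)=2\operatorname{Re}\operatorname{Tr}\rho_0^{1/2}W'(0)$. The limits of the two kernels now give $\phi(s)/s\to-R_W$ as $s\to0$.

Fix $R<R_W$, and choose $s>0$ with $\phi(s)+sR<0$. By Markov's inequality,
$$
\operatorname{Tr}(I-\Pi)\rho_0^{\otimes n}\le e^{n(sR+\phi(s))}.
$$
By Hoeffding's inequality, $\operatorname{Tr}(I-\Pi_0)\rho_0^{\otimes n}$ is also exponentially small. With $\Omega=(\rho_0^{\otimes n})^{1/2}$, we have
$$
\|\Pi_0\Pi\Omega\|_2\ge1-\|(I-\Pi)\Omega\|_2-\|(I-\Pi_0)\Omega\|_2 ,
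$$
so $\operatorname{Tr}(I-T_n)\rho_0^{\otimes n}$ is exponentially small. The test $I-T_n$ is symmetric and therefore has polynomial size. Lemma 2 then gives $\alpha[T_n]\to0$. Finally,
$$
\beta[T_n]=\operatorname{Tr}\Pi_0\,\Pi\bar\sigma_n\Pi\le e^{-nR}\operatorname{Tr}\Pi_0\le e^{-n(R-S(\rho_0)-\delta)}. \qquad ∎
$$

We use two choices of $W$.

**Corollary 1.** If (L) holds, then $\theta_{\mathsf S}\ge E(\rho\|\sigma)$.

*Proof.* Take $W(z)=\sigma^{-z/2}\tau^{z/2}\rho_0^{(1-z)/2}$. The product operators are the common zeros of a family of $2\times2$ minors. Hence (L) extends by analytic continuation, and $W(z)$ is a product for every $z$.

The norm conditions hold because $\sigma>0$ and because $\tau$ and $\rho_0$ have the same support. Moreover, $\|\sigma^{1/2}W(1+it)\|_2=\|\tau^{1/2}\|_2=1$. Thus, by Lemma 1,
$$
R_W=\operatorname{Tr}\rho_0(\log\tau-\log\sigma-\log\rho_0)=E(\rho\|\sigma)+S(\rho_0). \qquad ∎
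$$

For $\eta>0$, let $\mathcal D_\eta$ be the derivative of the logarithm at $\eta$. It is self-adjoint, and in an eigenbasis of $\eta$ it acts by
$$
\mathcal D_\eta(X)_{uu'}=X_{uu'}\,(\eta_u\eta_{u'})^{-1/2}\,\kappa\big(\log(\eta_u/\eta_{u'})\big). \tag{10}
$$

**Corollary 2.** For every product state $\eta=\eta_A\otimes\eta_B>0$,
$$
\theta_{\mathsf S}\ge D(\rho_0\|\eta)-\operatorname{Tr}(\sigma-\eta)\mathcal D_\eta(\rho_0). \tag{11}
$$

*Proof.* Take $W(z)=\eta^{-z/2}\rho_0^{1/2}$. Theorem 1 gives
$$
\theta_{\mathsf S}\ge D(\rho_0\|\eta)-\int\mu(t)\log\operatorname{Tr}\big[\sigma\,\eta^{-(1+it)/2}\rho_0\,\eta^{-(1-it)/2}\big]\,dt .
$$
Now use $\log x\le x-1$, together with (6), (10) and $\operatorname{Tr}\eta\,\mathcal D_\eta(\rho_0)=1$. ∎

## V. Example

To compare this scheme with classical messages, we need a converse that only the latter obey.

**Proposition 1.** If $\sigma^\Gamma>0$, then $\theta_{\mathsf C}(\varepsilon)\le D(\rho_0^\Gamma\|\sigma^\Gamma)$. If in addition $\rho=\rho_0$, the same bound holds for LOCC schemes with any amount of communication.

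*Proof.* With classical messages, $T_n$ and $I-T_n$ are separable, so $0\le T_n^\Gamma\le I$. Thus $T_n^\Gamma$ is a test between $(\rho_0^\Gamma)^{\otimes n}$ and $(\sigma^\Gamma)^{\otimes n}$, and its type II error is $\beta[T_n]$. We may assume that it accepts the first state with probability at least $e^{-o(n)}$. This follows from Lemma 3 in the zero-rate case, and it is immediate if $\rho=\rho_0$. By [18], this probability decays exponentially whenever the type II exponent exceeds the relative entropy. ∎

Now let $A$ and $B$ be qubits, and let $\Psi^\pm$ be the projectors onto $(|01\rangle\pm|10\rangle)/\sqrt2$. For $0<q<1$ and $Z=1+3q+q^2$, take
$$
\rho=|{++}\rangle\langle{++}|,\qquad
\sigma=\frac1Z\Big(|00\rangle\langle00|+q\,\Psi^++q^2|11\rangle\langle11|+2q\,\Psi^-\Big). \tag{12}
$$
The marginals of $\rho$ are pure, so $\tau=\rho$ and
$$
E(\rho\|\sigma)=D(\rho\|\sigma)=\log Z-\log q .
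$$
The vector $\sigma^{it}|{++}\rangle$ is proportional to $(|0\rangle+q^{it}|1\rangle)^{\otimes2}$, so (L) holds. By Corollary 1, symmetric schemes achieve the centralized exponent.

On the other hand, $Z\sigma^\Gamma$ equals $3q/2$ times the identity on the span of $|01\rangle,|10\rangle$. On the span of $|00\rangle,|11\rangle$ it equals
$$
\begin{pmatrix}1&-q/2\\-q/2&q^2\end{pmatrix}.
$$
This block has eigenvalues $\lambda_1>\lambda_2>0$ with $\lambda_1\lambda_2=3q^2/4$. In particular $\sigma^\Gamma>0$, so the two-qubit state $\sigma$ is separable.

The logarithm of the block has trace $\log(3q^2/4)$ and off-diagonal entry $-\frac q2\,\frac{\log(\lambda_1/\lambda_2)}{\lambda_1-\lambda_2}$. Since $\rho^\Gamma=\rho$, it follows that
$$
D(\rho^\Gamma\|\sigma^\Gamma)=D(\rho\|\sigma)-\frac14\log\frac{27}{16}+\frac q4\cdot\frac{\log(\lambda_1/\lambda_2)}{\lambda_1-\lambda_2}.
$$
We have $\frac14\log\frac{27}{16}>0.130$, and for $q=1/100$ the last term is less than $0.024$. This proves the following.

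**Theorem 2.** For the states (12) with $q=1/100$, we have $\theta_{\mathsf S}=\theta_{\mathsf Q}(\varepsilon)=D(\rho\|\sigma)$. Every sequence of LOCC schemes with $\limsup\alpha[T_n]<1$ has exponent less than $D(\rho\|\sigma)-0.1$.

**Remark 1.** An optimal scheme for (12) can be written down directly. Each terminal sends the $(n+1)$-dimensional symmetric subspace of its qubits, or a failure flag. The tester projects onto the Dicke states of all $2n$ qubits with Hamming weight at least $(1-\delta)n$. These states lie in the triplet space of every pair, so a Dicke state of weight $w$ is an eigenvector of $\sigma^{\otimes n}$ with eigenvalue $Z^{-n}q^w$. Hence $\alpha\to0$ and $\beta\le(2n+1)Z^{-n}q^{(1-\delta)n}$.

## VI. Optimality of the Projected Relative Entropy

For an operator $M$ on $AB$, define
$$
\gamma(M):=\sup_{m\ge1}\ \sup_{\|X\|,\|Y\|\le1}\big|\operatorname{Tr}(X\otimes Y)M^{\otimes m}\big|^{1/m},
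$$
where $X$ acts on $A^m$ and $Y$ acts on $B^m$. Clearly $\gamma(M)\le\|M\|_1$. In particular $\gamma(\sigma^{it}\tau^{1-it})\le1$.

**Theorem 3.** For every $0<\varepsilon<1$,
$$
\theta_{\mathsf Q}(\varepsilon)\le E(\rho\|\sigma)-\int_{-\infty}^\infty\frac{\pi}{\sinh^2\pi t}\log\frac1{\gamma(\sigma^{it}\tau^{1-it})}\,dt\ \le\ E(\rho\|\sigma).
$$

**Theorem 4.** The following statements are equivalent.

1. $\theta_{\mathsf Q}(\varepsilon)=E(\rho\|\sigma)$ for some $0<\varepsilon<1$.
2. $\theta_{\mathsf S}=\theta_{\mathsf Q}(\varepsilon)=E(\rho\|\sigma)$ for every $0<\varepsilon<1$.
3. Condition (L) holds.

When the null marginals are positive definite, the criterion reduces to a finite computation. The proof is in Appendix B.

**Corollary 3.** Suppose that $\rho_A,\rho_B>0$.

(a) Condition (L) holds if and only if $\sigma^{it}H\sigma^{-it}$ is additive for every $t$. Equivalently, the iterated commutators $\operatorname{ad}_{\log\sigma}^{\,k}(H)$ are additive for all $k<(d_Ad_B)^2$.

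(b) There is a set of alternatives of Lebesgue measure zero, independent of $\rho$, outside which $\theta_{\mathsf Q}(\varepsilon)<E(\rho\|\sigma)$ unless $\rho_A=\sigma_A$ and $\rho_B=\sigma_B$.

**Remark 2.** For classical sources, $\sigma^{it}\tau^{-it}=e^{-itH}P$. For a product alternative, $\tau=\rho_0$. In both cases (L) holds, so for $\sigma>0$ Theorem 4 extends the converses of [21] and [22] to interactive quantum schemes.

**Remark 3.** If $\rho=|\psi\rangle\langle\psi|$ is a pure product state, then $\gamma(\sigma^{it}\tau^{1-it})$ is the largest Schmidt coefficient of $\sigma^{it}|\psi\rangle$. The loss in Theorem 3 is then a weighted integral of the entanglement that $\sigma^{it}$ creates from $|\psi\rangle$.

### A. Proof of Theorem 3

**Lemma 5.** The function $\gamma$ is continuous.

*Proof.* Expand an operator $N$ in the product matrix units $|a\rangle\langle a'|\otimes|b\rangle\langle b'|$, and let $|N|_*$ be the sum of the absolute values of the coefficients. Expand $(M+N)^{\otimes m}$ accordingly.

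Consider a term with $k$ factors $M$ and $m-k$ matrix units. Tracing out the matrix units replaces $X$ and $Y$ by submatrices, which are again contractions. So the term contributes at most $\gamma(M)^k$ times the absolute value of its coefficient. Summing gives $\gamma(M+N)\le\gamma(M)+|N|_*$. ∎

By Lemma 3, it suffices to bound the exponent of an admissible sequence $\{T_n\}$, of size $r=e^{o(n)}$. Put
$$
M(z)=\sigma^z\tau^{1-z},\qquad f(z)=\operatorname{Tr}T_nM(z)^{\otimes n}.
$$
The function $f$ is entire and bounded on vertical strips. We have three estimates.

- By Lemma 4, $f(0)\ge e^{-o(n)}$.
- On $\operatorname{Re}z=1/2$, the Cauchy–Schwarz inequality and $T_n^2\le T_n$ give $|f(z)|\le\beta[T_n]^{1/2}$.
- By (8), $|f(z)|\le r^2\gamma(M(z))^n$ for all $z$.

Fix $s>0$, and put $L=s+\frac12$ and $\vartheta=s/L$. Apply (5) to $\zeta\mapsto f(-s+L\zeta)$ at the point $\zeta=\vartheta$. This gives
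$$
\limsup_{n\to\infty}-\frac1n\log\beta[T_n]\le\frac2\vartheta\int k^0_\vartheta(y)\log\gamma\big(M(-s+iLy)\big)\,dy. \tag{13}
$$

By Hölder's inequality, for every real $t$,
$$
\gamma(M(-s+it))\le\|\sigma^{-s}\tau^{1/2+s}\|_2\,\|\tau^{1/2}\|_2=\big(\operatorname{Tr}\tau^{1+2s}\sigma^{-2s}\big)^{1/2}=:N(s).
$$
Hence $g_s(y):=\log N(s)-\log\gamma(M(-s+iLy))$ is nonnegative. Since $2(1-\vartheta)/\vartheta=1/s$, the right side of (13) equals
$$
\frac{\log N(s)}s-\int\frac2\vartheta k^0_\vartheta(y)\,g_s(y)\,dy.
$$

Let $s\to0$. The first term tends to $D(\tau\|\sigma)=E(\rho\|\sigma)$. By Lemma 5, for $y\ne0$ the integrand tends to
$$
\frac{\pi}{\cosh\pi y-1}\log\frac1{\gamma(M(iy/2))}.
$$
Fatou's lemma and the substitution $y=2t$ complete the proof. ∎

### B. Proof of Theorem 4

The following rigidity property of $\gamma$ is proved in Appendix A.

**Lemma 6.** Let $U$ be an operator on $AB$ with $U^\dagger U=P$. If $\gamma(U\tau)=1$, then $U$ is a product operator.

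Statement 3 implies statement 2 by Corollary 1 and Theorem 3. Statement 2 clearly implies statement 1.

Suppose that statement 1 holds. Then the integral in Theorem 3 vanishes. By Lemma 5, $\gamma(\sigma^{it}\tau^{1-it})=1$ for every $t$. Lemma 6 with $U=\sigma^{it}\tau^{-it}$ gives (L). ∎

## VII. Quantum versus Classical Messages

### A. Weakly Correlated Alternatives

Near a product alternative, we can determine the quantum exponent to first order. Classical messages fall short already at that order.

**Theorem 5.** Fix $\rho$ and a product state $\eta=\eta_A\otimes\eta_B>0$.

(a) As $\sigma\to\eta$, both $\theta_{\mathsf S}$ and $\theta_{\mathsf Q}(\varepsilon)$ equal $D(\rho_0\|\sigma)-O(\|\sigma-\eta\|^2)$.

(b) Suppose that $[\rho_A,\eta_A]\ne0$ and $[\rho_B,\eta_B]\ne0$. There is a Hermitian $V\ne0$ with vanishing partial traces such that, for $\sigma=\eta+xV$ and $x\downarrow0$,
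$$
\theta_{\mathsf S}-\theta_{\mathsf C}(\varepsilon)\ge x\|V\|_2^2-O(x^2).
$$

*Proof.* (a) The right side of (11) is the first-order Taylor polynomial of $\sigma\mapsto D(\rho_0\|\sigma)$ at $\eta$. In the other direction, Theorem 3 gives $\theta_{\mathsf Q}(\varepsilon)\le E(\rho\|\sigma)\le D(\rho_0\|\sigma)$.

(b) Take the transpose in an eigenbasis of $\eta_B$. Then $\eta^\Gamma=\eta$ and $D(\rho_0^\Gamma\|\eta)=D(\rho_0\|\eta)$. For small $x$, Proposition 1 and Taylor expansion give
$$
\theta_{\mathsf C}(\varepsilon)\le D(\rho_0\|\eta)-x\operatorname{Tr}V\,\mathcal D_\eta(\rho_0^\Gamma)^\Gamma+O(x^2).
$$
Comparison with (11) yields the claimed bound for $V:=\mathcal D_\eta(\rho_0^\Gamma)^\Gamma-\mathcal D_\eta(\rho_0)$.

It remains to check the properties of $V$. Use eigenbases of $\eta_A$ and $\eta_B$, and put $\xi=\log(\eta_{A,a}/\eta_{A,a'})$ and $\xi'=\log(\eta_{B,b}/\eta_{B,b'})$. By (10),
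$$
V_{ab,a'b'}=\frac{(\rho_A)_{aa'}(\rho_B)_{bb'}}{(\eta_{A,a}\eta_{A,a'}\eta_{B,b}\eta_{B,b'})^{1/2}}\,\big[\kappa(\xi-\xi')-\kappa(\xi+\xi')\big].
$$
The function $\kappa$ is even and strictly decreasing on $[0,\infty)$. So the bracket vanishes exactly when $\xi\xi'=0$. This shows that the partial traces of $V$ vanish, and the two commutator assumptions give $V\ne0$. ∎

The bounds in (11) and Proposition 1 are continuous in $(\rho,\sigma)$. Hence $\theta_{\mathsf S}>\theta_{\mathsf C}(\varepsilon)$ on a nonempty open set of pairs of states.

### B. Classical-Quantum Sources

The advantage disappears when Alice's observation is classical.

**Theorem 6.** Suppose that, in some orthonormal basis of $A$,
$$
\rho_A=\sum_xp(x)|x\rangle\langle x|,\qquad\sigma=\sum_x|x\rangle\langle x|\otimes\sigma_x .
$$
Then $\theta_{\mathsf Q}(\varepsilon)=\theta_{\mathsf C}(\varepsilon)$, and this exponent is achieved with one bit from each terminal.

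The proof uses two lemmas, which are proved in Appendices C and D. The first is a bounded-differences inequality for the operator order.

**Lemma 7.** Let $G_{\mathbf x}$, $\mathbf x\in\mathcal X^n$, be positive definite $r\times r$ matrices, where $\mathcal X$ is finite. Suppose that $G_{\mathbf x}\le e^LG_{\mathbf x'}$ whenever $\mathbf x$ and $\mathbf x'$ differ in one coordinate. For every distribution $p$ and every $0<\delta\le2L^2$, there is $G>0$ such that
$$
p^n\big\{\mathbf x:e^{-\delta n}G\le G_{\mathbf x}\le e^{\delta n}G\big\}\ge1-2r\,e^{-\delta^2n/(4L^2)}.
$$

The second is a blowing-up lemma. It enlarges a test by adding noise, as in [6], [16]; see [4], [22] for other quantum blowing-up lemmas. Let $\mathcal N_\delta(X):=X+\delta(\operatorname{Tr}X)I$.

**Lemma 8.** Let $\omega$ be a state, let $0<\delta<1$, and let $0\le X_n\le I$ satisfy $\operatorname{Tr}X_n\omega^{\otimes n}\ge e^{-o(n)}$. There are projectors $\Pi_n\le e^{\delta n}\mathcal N_\delta^{\otimes n}(X_n)$ with $\operatorname{Tr}\Pi_n\omega^{\otimes n}\to1$.

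*Proof of Theorem 6.* By Lemma 3, we may start from an admissible sequence written as in (8). Fix a small $\delta>0$, and put $T_{\mathbf x}=\langle\mathbf x|T_n|\mathbf x\rangle$ and $\sigma_{\mathbf x}=\bigotimes_i\sigma_{x_i}$. Define positive semidefinite $r\times r$ matrices by
$$
(\Lambda_{\mathbf x})_{jl}=\langle\mathbf x|X_j^\dagger X_l|\mathbf x\rangle,\qquad (G_{\mathbf x})_{lj}=\operatorname{Tr}Y_l\sigma_{\mathbf x}Y_j^\dagger .
$$
Then $\operatorname{Tr}T_{\mathbf y}\sigma_{\mathbf x}=\operatorname{Tr}\Lambda_{\mathbf y}G_{\mathbf x}$.

Choose $L>0$ with $\sigma_x\le e^L\sigma_{x'}$ for all $x,x'$. The map $\sigma_{\mathbf x}\mapsto G_{\mathbf x}$ is linear and positive. So the $G_{\mathbf x}$ have a common support, and on it they satisfy the hypothesis of Lemma 7. Let $G$ be the matrix given by that lemma.

Let $a=\operatorname{Tr}T_n\rho_0^{\otimes n}\ge e^{-o(n)}$. Let $\mathcal S$ be the set of $\mathbf x$ such that
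$$
\operatorname{Tr}T_{\mathbf x}\rho_B^{\otimes n}\ge a/2\qquad\text{and}\qquad e^{-\delta n}G\le G_{\mathbf x}\le e^{\delta n}G .
$$
The first condition has $p^n$-probability at least $a/2$. Since $r=e^{o(n)}$, Lemma 7 gives $p^n(\mathcal S)\ge a/4$ for large $n$.

Choose $\mathbf y\in\mathcal S$ to minimize $\operatorname{Tr}\Lambda_{\mathbf y}G$. For every $\mathbf x\in\mathcal S$,
$$
\operatorname{Tr}T_{\mathbf y}\sigma_{\mathbf x}\le e^{\delta n}\operatorname{Tr}\Lambda_{\mathbf y}G\le e^{\delta n}\operatorname{Tr}\Lambda_{\mathbf x}G\le e^{2\delta n}\operatorname{Tr}T_{\mathbf x}\sigma_{\mathbf x}.
$$
Hence $X=\sum_{\mathbf x\in\mathcal S}|\mathbf x\rangle\langle\mathbf x|$ and $Y=T_{\mathbf y}$ satisfy $\beta[X\otimes Y]\le e^{2\delta n}\beta[T_n]$. Each of them accepts its null marginal with probability at least $e^{-o(n)}$.

Apply Lemma 8 to $X$ and to $Y$, obtaining projectors $\Pi_A$ and $\Pi_B$. The test $\Pi_A\otimes\Pi_B$ needs one bit from each terminal, and its type I error tends to $0$ by the union bound. The map $\mathcal N_\delta$ is self-adjoint, and
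$$
(\mathcal N_\delta\otimes\mathcal N_\delta)(\sigma)\le\sigma+3\delta I\le(1+3\delta\|\sigma^{-1}\|)\,\sigma .
$$
Therefore $\beta[\Pi_A\otimes\Pi_B]\le e^{4\delta n}(1+3\delta\|\sigma^{-1}\|)^n\beta[T_n]$. Letting $\delta\to0$ completes the proof. ∎

## VIII. Conclusion and Discussion

For positive definite alternatives, the projected relative entropy is the zero-rate exponent with quantum messages exactly when the cocycle $\sigma^{it}\tau^{-it}$ is a product operator. Whenever this happens, the quantum counterpart of sending types is optimal. Logarithmically many qubits can yield a larger exponent than unlimited classical communication, but zero-rate quantum messages give no advantage for classical-quantum sources.

We have not found a closed formula for $\theta_{\mathsf Q}(\varepsilon)$ when (L) fails. In that case Theorems 1 and 3 give only lower and upper bounds, which agree to first order near product alternatives. We also do not know whether $o(\log n)$ qubits can give any advantage over classical messages, or how unlimited shared entanglement changes the exponent.

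## Appendix

### A. Proof of Lemma 6

For a state $\omega$ supported on $P$, put $\omega'=U\omega U^\dagger$ and $g(\omega)=S(\omega'_A)-S(\omega_A)$.

*Step 1: if $\tau=\sum_ip_i\omega_i$ is a finite mixture of states, then $\sum_ip_ig(\omega_i)=0$.*

Suppose that the sum is positive, and choose
$$
\sum_ip_iS((\omega_i)_A)<R_1<R_2<\sum_ip_iS((\omega_i')_A).
$$
Draw $i_1,\dots,i_m$ independently from $p$. Put $\Omega=\bigotimes_k\omega_{i_k}$ and $\Omega'=\bigotimes_k\omega'_{i_k}$. Let $\Pi$ be the spectral projector of $\Omega_A$ onto eigenvalues at least $e^{-mR_1}$. Let $\Pi'$ be that of $\Omega'_A$ onto eigenvalues at least $e^{-mR_2}$. By Hoeffding's inequality, the expectations of $\operatorname{Tr}(I-\Pi)\Omega_A$ and $\operatorname{Tr}\Pi'\Omega'_A$ are exponentially small in $m$.

For contractions $X$ and $Y$, write
$$
\operatorname{Tr}(X\otimes Y)U^{\otimes m}\Omega=\big\langle\Omega^{1/2},(X\otimes Y)U^{\otimes m}\Omega^{1/2}\big\rangle .
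$$
Inserting $I=(I-\Pi)+\Pi$ to the left of $X$ gives
$$
|\operatorname{Tr}(X\otimes Y)U^{\otimes m}\Omega|\le\big(\operatorname{Tr}(I-\Pi)\Omega_A\big)^{1/2}+\big(\operatorname{Tr}X^\dagger\Pi X\,\Omega'_A\big)^{1/2}.
$$
Since $X^\dagger\Pi X\le I$ and its trace is at most $e^{mR_1}$, we have
$$
\operatorname{Tr}X^\dagger\Pi X\,\Omega'_A\le\operatorname{Tr}\Pi'\Omega_A'+e^{-m(R_2-R_1)}.
$$
Taking expectations gives $|\operatorname{Tr}(X\otimes Y)(U\tau)^{\otimes m}|\le3e^{-cm}$, with $c>0$ independent of $m$, $X$ and $Y$. Applying this to tensor powers of $X$ and $Y$ removes the factor $3$. So $\gamma(U\tau)\le e^{-c}$, a contradiction.

If the sum is negative, exchange the roles of $\Omega^{1/2}$ and $U^{\otimes m}\Omega^{1/2}$.

*Step 2: $g$ is affine and $g(\tau)=0$.*

The second claim is Step 1 for the trivial mixture. For the first, let $\omega=\lambda\omega_1+(1-\lambda)\omega_2$. Since $\tau$ has support $P$, we can write $\tau=(1-\delta)\omega_0+\delta\omega$ for some $\delta>0$ and some state $\omega_0$. Apply Step 1 to this mixture and to its refinement into $\omega_0,\omega_1,\omega_2$. Subtracting gives $g(\omega)=\lambda g(\omega_1)+(1-\lambda)g(\omega_2)$.

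*Step 3: $U$ is a product.*

Let $\varphi$ and $\chi$ be states supported on $P_A$ and $P_B$. By Step 2, $S((\varphi\otimes\chi)'_A)$ is affine in $\chi$. By strict concavity of the entropy, $(\varphi\otimes\chi)'_A$ does not depend on $\chi$. By linearity, $\omega'_A=\mathcal M_A(\omega_A)$ for a channel $\mathcal M_A$. In the same way, $\omega'_B=\mathcal M_B(\omega_B)$.

Fix a unit vector $b$ in the range of $P_B$. The isometry $a\mapsto U(a\otimes b)$ dilates the constant channel whose output on $B$ is $\nu=\mathcal M_B(|b\rangle\langle b|)$. By uniqueness of the Stinespring dilation, the complementary channel $\mathcal M_A$ maps $\varphi$ to an isometric image of $\varphi\otimes\nu$. Hence $g$ is the constant $S(\nu)$.

Since $g(\tau)=0$, the state $\nu$ is pure. Thus $\mathcal M_A(\varphi)=u\varphi u^\dagger$ for an isometry $u$. In the same way, $\mathcal M_B(\chi)=v\chi v^\dagger$.

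It follows that $U(a\otimes b)$ is proportional to $ua\otimes vb$ for all $a$ and $b$. So every product vector in the range of $P$ is an eigenvector of $(u\otimes v)^\dagger U$. Two product vectors with a common factor have the same eigenvalue, because their sum is again a product vector. Hence all the eigenvalues agree, and $U$ is a multiple of $u\otimes v$. ∎

### B. Proof of Corollary 3

(a) Here $P=I$, and the unitaries $U_t=\sigma^{it}\tau^{-it}$ satisfy
$$
U_0=I,\qquad \frac{dU_t}{dt}=-i\,(\sigma^{it}H\sigma^{-it})\,U_t .
$$
The product unitaries form a closed Lie subgroup whose generators are the additive Hermitian operators. This proves the first equivalence. The second follows from the power series in $t$ and the Cayley–Hamilton theorem.

(b) Put $K=\log\sigma$, with eigenvalues $k_u$ and eigenvectors $|u\rangle$. Consider two conditions.

1. The differences $k_u-k_{u'}$, $u\ne u'$, are nonzero and distinct.
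2. Only scalars commute with both $\operatorname{Tr}_BK$ and $\operatorname{Tr}_BK^2$, and likewise for $\operatorname{Tr}_A$.

Each condition fails only on a proper algebraic subset of the Hermitian matrices. For the second, a witness on the $A$ side is $K=X\otimes I+Y\otimes Z$, where $X$ is diagonal with distinct entries, $Y$ is the all-ones matrix, and $Z\ne0$ is traceless. The $B$ side is symmetric. Both conditions are unchanged when a scalar is added to $K$. So they hold for almost every state $\sigma$.

Assume both conditions and (L). By (a) and condition 1, each operator $N=\langle u|H|u'\rangle\,|u\rangle\langle u'|$ with $u\ne u'$ is additive. It is traceless, so $N=X\otimes I+I\otimes Y$ with $X$ and $Y$ traceless. The component of $N^2=0$ that is traceless in both factors is $2X\otimes Y$, so $X=0$ or $Y=0$. The rank of $N$ is then a multiple of $d_A$ or of $d_B$. Since the rank is at most one, $N=0$.

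Thus $H$ commutes with $K$ and $K^2$. Taking partial traces, $H_A$ commutes with $\operatorname{Tr}_BK$ and $\operatorname{Tr}_BK^2$, so $H_A$ is a scalar. Likewise $H_B$ is a scalar. Hence $\tau=\sigma$, and $\rho$ and $\sigma$ have the same marginals. Theorems 3 and 4 now give the claim. ∎

### C. Proof of Lemma 7

Put $s=\delta/(2L^2)\in(0,1]$. By the existence theorem for matrix power means [14], there is $G>0$ such that
$$
F_{\mathbf x}:=(G^{-1/2}G_{\mathbf x}G^{-1/2})^s
$$
has expectation $I$ under $p^n$. Since $t\mapsto t^s$ is operator monotone, $F_{\mathbf x}\le e^{sL}F_{\mathbf x'}$ for neighbouring sequences.

Let $M_k=\mathsf E[F_{\mathbf x}\mid x_1,\dots,x_k]$, so that $M_0=I$ and $M_n=F_{\mathbf x}$. The matrix $Z_k=M_{k-1}^{-1/2}M_kM_{k-1}^{-1/2}$ has conditional expectation $I$ and spectrum in $[e^{-sL},e^{sL}]$. Therefore $Z_k+Z_k^{-1}\le2\cosh(sL)\,I$, and
$$
\mathsf E[M_k^{-1}\mid x_1,\dots,x_{k-1}]\le(2\cosh sL-1)\,M_{k-1}^{-1}\le e^{s^2L^2}M_{k-1}^{-1}.
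$$
Iterating gives $\mathsf E\operatorname{Tr}(F_{\mathbf x}+F_{\mathbf x}^{-1})\le2re^{ns^2L^2}$.

If the two-sided bound in the lemma fails at $\mathbf x$, then $\operatorname{Tr}(F_{\mathbf x}+F_{\mathbf x}^{-1})>e^{s\delta n}$. By Markov's inequality, this has probability at most $2re^{n(s^2L^2-s\delta)}=2re^{-\delta^2n/(4L^2)}$. ∎

### D. Proof of Lemma 8

Let $X_n'=\mathcal N_\delta^{\otimes n}(X_n)$, and let $\Pi_n$ be its spectral projector onto eigenvalues at least $e^{-\delta n}$. Then $\Pi_n\le e^{\delta n}X_n'$. Put
$$
\mathcal E_w(X)=wX+(1-w)(\operatorname{Tr}\omega X)I,\qquad f(w)=\operatorname{Tr}\omega^{\otimes n}(I-\Pi_n)\,\mathcal E_w^{\otimes n}(X_n).
$$
For the semi-inner product $\operatorname{Tr}\omega X^\dagger Y$, the map $\mathcal E_w$ fixes $I$ and multiplies its orthogonal complement by $w$. So $\mathcal E_w^{\otimes n}$ is a contraction for $|w|\le1$, and $|f|\le1$ on the unit disc.

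Let $w\in J:=[1-\delta,1-\delta/2]$. Then $\mathcal E_w$ is unital, and both $\mathcal E_w$ and $\mathcal N_\delta-\mathcal E_w$ are completely positive. Hence $Y=\mathcal E_w^{\otimes n}(X_n)$ satisfies $Y^2\le Y\le X_n'$, and
$$
|f(w)|\le\|(I-\Pi_n)Y^2(I-\Pi_n)\|^{1/2}\le e^{-\delta n/2}.
$$
By (7),
$$
\operatorname{Tr}[(I-\Pi_n)\omega^{\otimes n}]\cdot\operatorname{Tr}[X_n\omega^{\otimes n}]=f(0)\le e^{-c_J\delta n/2}.
$$
The second factor is at least $e^{-o(n)}$, so the first tends to $0$. ∎
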